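\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\myparagraph}[1]{\vspace*{.3em}\noindent\textbf{#1}\;}
\newcommand{\rn}[1]{\textbf{#1}}
\newcommand{\Nat}{\mathbb{N}}

\begin{document}
\title{Termination of Property Directed Reachability Analysis beyond Well-Founded Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Termination of PDR beyond Well-Founded Lattices}
\institute{}
\maketitle

\begin{abstract}
We study the termination of \emph{LT-PDR}, the lattice-theoretic form of property directed reachability analysis (PDR) due to Kori et al. Their guarantee needs chain conditions that fail in quantitative settings, and later work removes these only for false properties. We replace them by a discipline on lemmas, called \emph{frugality}. Over any complete lattice and any countable lemma language that expresses the Kleene iterates, every frugal run terminates as soon as some run in that language does. For Markov decision processes and stochastic games, every frugal run terminates, for every threshold, and its length is polynomial in the input size and the expected absorption time. No heuristic avoids the dependence on the latter. We also characterize the instances on which all runs terminate, and treat runs without the Induction rule.

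\keywords{property directed reachability analysis \and termination \and lattice theory \and fixed point theory \and Markov decision processes}
\end{abstract}

\section{Introduction}

\emph{Property directed reachability (PDR)}~\cite{Bradley11,EenMB11} decides safety by maintaining a chain of \emph{frames}, which it strengthens with \emph{lemmas} in order to block \emph{proof obligations}. Kori, Urabe, Katsumata, Suenaga and Hasuo~\cite{LTPDR} showed that this scheme makes sense in any complete lattice $L$. Their algorithm LT-PDR asks whether $\mu F\le\alpha$, and it has instances for Kripke structures, Markov decision processes (MDPs) and Markov reward models.

LT-PDR is always sound, but its termination theorem is narrow. It requires that $L$ be well-founded and, if $\mu F\le\alpha$, that no infinite chain ascend below $\alpha$. The lattice $[0,1]^S$ used for MDPs is far from this. The successor algorithms of Kori et al.~\cite{AdjointPDR} need no chain condition, but their termination theorem covers only the case $\mu F\not\le\alpha$.

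In this paper we prove termination for both answers without chain conditions on $L$. The algorithm is unchanged. As in~\cite{LTPDR}, our theorems quantify over all orders of rule applications and all choices of obligations; we constrain only the lemmas. This quantification is the point, since a single terminating heuristic is easily obtained by enumerating invariants on the side.

\myparagraph{Preview of the Theoretical Contribution}
We first determine exactly when \emph{all} runs of LT-PDR terminate (Thm.~\ref{thm:exact}). On $[0,1]^S$ this happens only in degenerate cases, so some constraint is needed.

Our constraint refers to a \emph{cost} of lemmas, such as their length or numerical precision. A run is \emph{frugal} if it never learns a lemma while a cheaper one would improve some frame. The main theorem (Thm.~\ref{thm:main}) says that, if the lemma language expresses the iterates $F^j\bot$, then
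\begin{center}
every frugal run terminates $\iff$ some run in the language terminates.
\end{center}
The termination theorem of~\cite{LTPDR} is the special case in which all costs are zero.

Frugality also makes runs short. On $[0,1]^S$, with precision as cost, a scaling argument bounds the number of steps by a polynomial in the number of \emph{bits} of precision (Thm.~\ref{thm:scaling}). For MDPs and turn-based stochastic games we obtain termination for every threshold, including the exact value and in the presence of end components, within a number of steps polynomial in the input size and in an expected absorption time $T$ (Thm.~\ref{thm:games}). There are instances on which every run, frugal or not, takes $\Omega(T)$ steps. Termination also follows for Markov reward models, recursive Markov chains, countable well-structured transition systems and Petri net reachability (\S\ref{sec:instances}).

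Frugal runs may use the \rn{Induction} rule. One would like to do without it, and merely let \rn{Conflict} choose its cheapest lemma. This works under two stronger hypotheses on the language (Thm.~\ref{thm:conflict}), and we show that it fails without either of them (\S\ref{sec:limits}). One counterexample is a Markov chain with nine states.

Preferring simple predicates in order to gain completeness is an established idea. It underlies the stratified predicate refinement of Jhala and McMillan~\cite{JhalaM06} and the Occam learners of L\"oding, Madhusudan and Neider~\cite{LodingMN16}, and our arguments for the answer `True' adapt it to the frames of PDR. The closest earlier termination results for PDR itself are those of~\cite{LTPDR,AdjointPDR,PrIC3,Kloos13}. They are compared with ours in Appendix~\ref{app:related}.

\myparagraph{Preliminaries}
Throughout, $L$ is a complete lattice, $F\colon L\to L$ is $\omega$-continuous, and $\alpha\in L$. Thus $\mu F=\bigvee_j F^j\bot$, and $\mu F$ is the least $x$ with $Fx\le x$. A poset is \emph{well-founded} if it has no infinite strictly decreasing chain. It has \emph{height} $h$ if its longest chain has $h+1$ elements. Logarithms are binary.

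\section{LT-PDR in Complete Lattices}\label{sec:ltpdr}

The instance $(L,F,\alpha)$ is \emph{positive} if $\mu F\le\alpha$, and \emph{negative} otherwise. It is positive if and only if it has a \emph{KT witness}, that is, an element $I$ with $FI\le I\le\alpha$. For a negative instance, $N$ denotes the least number with $F^N\bot\not\le\alpha$.

\begin{definition}[LT-PDR~\cite{LTPDR}]\label{def:ltpdr}
A configuration consists of frames $X=(X_0,\dots,X_{n-1})$ and a possibly empty list of obligations $C=(C_i,\dots,C_{n-1})$. Initially $X=(\bot,F\bot)$ and $C$ is empty. To \emph{learn the lemma $x$ at level $k$} is to replace $X_j$ by $X_j\wedge x$ for $2\le j\le k$. The rules are the following.
\begin{description}
\item[Valid.] If $X_{j+1}\le X_j$ for some $j$, return `True'.
\item[Model.] If $C_1$ is defined, return `False'.
\item[Unfold.] If $X_{n-1}\le\alpha$, append $\top$ to $X$ and empty $C$.
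\item[Induction.] Given $2\le k\le n-1$ and $x$ with $X_k\not\le x$ and $F(X_{k-1}\wedge x)\le x$, learn $x$ at level $k$.
\item[Candidate.] If $C$ is empty and $X_{n-1}\not\le\alpha$, add any $C_{n-1}\le X_{n-1}$ with $C_{n-1}\not\le\alpha$.
\item[Decide.] If $C_i\le FX_{i-1}$, add any $C_{i-1}\le X_{i-1}$ with $C_i\le FC_{i-1}$.
\item[Conflict.] If $C_i\not\le FX_{i-1}$, take any $x$ with $C_i\not\le x$ and $F(X_{i-1}\wedge x)\le x$, learn $x$ at level $i$, and remove $C_i$.
\end{description}
A \emph{run} is a sequence of steps in which \rn{Valid} and \rn{Model} are applied as soon as they are enabled, and which is infinite or ends with one of them. In the latter case it \emph{terminates}.
\end{definition}

\begin{proposition}[{\cite[\S3.3]{LTPDR}}]\label{prop:inv}
In every reachable configuration, $X$ is an increasing chain with $X_0=\bot$, $X_1=F\bot$, $FX_j\le X_{j+1}$ and $X_{n-2}\le\alpha$. In particular $F^j\bot\le X_j$. The obligations satisfy $C_{j+1}\le FC_j$ and $C_{n-1}\not\le\alpha$. Any answer returned is correct. \qed
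\end{proposition}

It follows that the frame $X_j$ in \rn{Valid} is a KT witness, that $n\le N+1$ on a negative instance, and that for every obligation $C_j$ and every $y\in L$,
\begin{equation}\label{eq:obl}
C_j\le y\quad\Longrightarrow\quad F^{n-1-j}y\not\le\alpha .
\end{equation}

Learning $x$ at level $k$ changes $X$ if and only if $X_k\not\le x$. We then call the step and its lemma \emph{effective}. For $j\ge2$, the frame $X_j$ is the meet of the effective lemmas learned so far at levels $\ge j$. A \emph{drop} is a pair of a step and an index $j$ such that the step strictly decreases $X_j$.

\section{Lattice-Theoretic Conditions for Termination}\label{sec:term}

We treat unrestricted runs in \S\ref{sec:exact}, frugal runs in \S\ref{sec:frugal}, and runs without \rn{Induction} in \S\ref{sec:conflict}.

\subsection{Unrestricted Runs: An Exact Criterion}\label{sec:exact}

Obligations cannot by themselves keep a run busy: each one that is removed can be charged to a drop. This gives the next lemma. Its proof, like the others omitted from the main text, is in Appendix~\ref{app:proofs}.

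\begin{lemma}\label{lem:count}
A finite prefix of a run that has $\Delta$ drops and ends with $n$ frames has at most $3\Delta+2n$ steps. \qed
\end{lemma}

\begin{definition}[escape chain]
An \emph{escape chain} is an infinite chain $F\bot=Y_1<Y_2<\cdots$ such that $FY_j\le Y_{j+1}\le\alpha$ for all $j\ge 1$.
\end{definition}

An escape chain satisfies $F^j\bot\le Y_j$, so only positive instances can have one.

\begin{lemma}\label{lem:dich}
In an infinite run, either some frame drops infinitely often, or the eventual values $Y_j$ of the frames $X_j$ $(j\ge1)$ form an escape chain.
\end{lemma}
\begin{proof}
Suppose each frame drops finitely often. By Lem.~\ref{lem:count}, $n$ is unbounded. For each $j$, consider a configuration with $n\ge j+3$ in which $X_j=Y_j$ and $X_{j+1}=Y_{j+1}$. There \rn{Valid} is not enabled, so Prop.~\ref{prop:inv} gives $Y_j<Y_{j+1}$ and $FY_j\le Y_{j+1}\le\alpha$. \qed
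\end{proof}

\begin{theorem}[termination of all runs]\label{thm:exact}
LT-PDR has an infinite run if and only if $\bot\ne F\bot\le\alpha$ and at least one of the following holds:
\begin{enumerate}
\item the poset $\{x\mid F^2\bot\le x\}$ is not well-founded;
\item there is an escape chain.
\end{enumerate}
\end{theorem}
\begin{proof}
($\Rightarrow$): If $F\bot=\bot$, the first step is \rn{Valid}. If $F\bot\not\le\alpha$, the run consists of \rn{Candidate} and \rn{Model}. In the remaining case apply Lem.~\ref{lem:dich}, noting that $X_j\ge F^2\bot$ for $j\ge2$.

($\Leftarrow$): Given $\top>x_1>x_2>\cdots\ge F^2\bot$, apply \rn{Unfold} once and then learn $x_1,x_2,\dots$ at level $2$ by \rn{Induction}. Given an escape chain, apply for $k=2,3,\dots$ first \rn{Unfold} and then \rn{Induction} with $Y_k$ at level $k$. In both cases the frames remain strictly increasing and $C$ remains empty. \qed
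\end{proof}

In particular, every instance on $[0,1]^S$ with $\bot\ne F\bot\le\alpha$ and $F^2\bot\ne\top$ has an infinite run, whether it is positive or negative.

\subsection{Frugal Runs: Cheapest Lemmas First}\label{sec:frugal}

\begin{definition}[cost function]\label{def:cost}
A \emph{cost function} is a map $c\colon L\to\Nat\cup\{\infty\}$. Let $A_b$ be the set of finite meets of elements of cost $\le b$, including the empty meet $\top$, and let $A=\bigcup_{b\in\Nat}A_b$. We call $c$ \emph{tame} if every $A_b$ is well-founded and, in case $\mu F\le\alpha$, contains no strictly increasing $\omega$-chain bounded by $\alpha$.
\end{definition}

The elements of finite cost form the \emph{lemma language}. If each finite cost is taken only finitely often, then each $A_b$ is finite and $c$ is tame. Hence every countable subset of every complete lattice is the language of a tame cost function.

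\begin{lemma}\label{lem:bounded}
Let $c$ be tame. A run whose effective lemmas have cost at most $B\in\Nat$ terminates. If $A_B$ has finite height $h\ge1$, it has $O(h^2)$ steps, and this order is attained. \qed
\end{lemma}

So the task is to keep costs bounded without knowing a bound in advance.

\begin{definition}[frugal run]\label{def:frugal}
An \emph{improvement} of $X$ is a pair $(j,\ell)$ with $2\le j\le n-1$, $FX_{j-1}\le\ell$ and $X_j\not\le\ell$. Its cost is $c(\ell)$. Put $r(X)=0$ if $X_{n-1}\le\alpha$; otherwise let $r(X)$ be the least cost of an improvement of $X$, or $\infty$ if there is none. A run is \emph{frugal} if each effective lemma $x$ satisfies $c(x)\le r(X)$, where $X$ is the chain of frames just before the step.
\end{definition}

An improvement involves one application of $F$ to an existing frame, and it can always be learned by \rn{Induction}. Any heuristic can therefore be made frugal: when it proposes a lemma that is too expensive, apply \rn{Unfold} if possible, and otherwise learn a cheapest improvement instead.

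The next lemma shows that any chain in $A_B$ supplies cheap improvements until the frames lie below it. The algorithm need not know this chain.

\begin{lemma}\label{lem:guide}
Let $Y_1\ge F\bot$, and let $Y_2,\dots,Y_{n-1}\in A_B$ satisfy $FY_{j-1}\le Y_j$. If $X_j\not\le Y_j$ for some $j\ge1$, then $X$ has an improvement of cost $\le B$.
\end{lemma}
\begin{proof}
Take the least such $j$. Then $j\ge2$ and $FX_{j-1}\le FY_{j-1}\le Y_j$. Write $Y_j$ as a finite meet of elements of cost $\le B$. One of them, $\ell$, satisfies $X_j\not\le\ell$, and $(j,\ell)$ is an improvement. \qed
\end{proof}

\begin{theorem}[termination of frugal runs]\label{thm:main}
Let $c$ be tame and $B\in\Nat$.
\begin{enumerate}
\item If $A_B$ contains a KT witness, then every frugal run returns `True', and its effective lemmas have cost $\le B$.
\item If the instance is negative and $F^j\bot\in A_B$ for $2\le j\le N$, then every frugal run returns `False', and its effective lemmas have cost $\le B$.
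\item Assume $F^j\bot\in A$ for all $j\in\Nat$. Then every frugal prefix extends to a frugal run, and the following are equivalent:
\begin{enumerate}
\item every frugal run terminates;
\item some run whose effective lemmas have finite cost terminates;
\item the instance is negative, or $A$ contains a KT witness.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
For 1 and 2 it suffices, by Lem.~\ref{lem:bounded} and soundness, to show $r(X)\le B$ before each effective step. We may assume $X_{n-1}\not\le\alpha$.

1) Let $I\in A_B$ be a KT witness. Then $X_{n-1}\not\le I$, and Lem.~\ref{lem:guide} applies with $Y_j=I$ for all $j$.

2) The step decreases some $X_j$, and the new value is still above $F^j\bot$. So $X_j\not\le F^j\bot$ before the step. Since $n-1\le N$, Lem.~\ref{lem:guide} applies with $Y_j=F^j\bot$.

3) We first find a frugal step in any configuration. Only effective steps are constrained, so we may assume that $C_i$ is defined and $C_i\not\le FX_{i-1}$; otherwise \rn{Unfold}, \rn{Candidate} or \rn{Decide} is possible. We may also assume $X_{n-1}\not\le\alpha$. If $C_i\not\le X_i$, then \rn{Conflict} with $x=X_i$ is allowed and is not effective. If $C_i\le X_i$, then $X_i\not\le FX_{i-1}$, so $X$ has an improvement, and learning a cheapest one is frugal.

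As in 2, Lem.~\ref{lem:guide} shows that $r(X)$ is finite before every effective step. Thus frugal runs exist and their effective lemmas have finite cost, which gives (a)$\Rightarrow$(b). If a run as in (b) returns `True', one of its frames is a KT witness, and all its frames lie in $A$. This gives (b)$\Rightarrow$(c). Finally (c)$\Rightarrow$(a) follows from 1 and 2. \qed
\end{proof}

For $c=0$ every run is frugal, $A=L$, and (c) is automatic. Tameness is then precisely the hypothesis of the termination result in~\cite[\S3.3]{LTPDR}, which is thus recovered. The assumption in 3 holds whenever $A$ contains $\bot$ and is closed under $F$, and it can always be arranged by adding countably many elements to the language.

\begin{remark}[relaxed frugality]
Fix a monotone $g\colon\Nat\to\Nat$. Suppose each effective lemma has cost at most $g(r(X))$, or at most the cost of an earlier effective lemma. The proof of 1 and 2 goes through with the bound $g(B)$. So, for termination alone, a heuristic needs to be checked only when it is about to exceed the largest cost it has used.
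\end{remark}

\subsection{Conflict-Frugal Runs: Dispensing with Induction}\label{sec:conflict}

The implementation in~\cite{LTPDR} has no \rn{Induction} rule. For this setting we constrain \rn{Conflict} alone.

\begin{definition}[Conflict-frugal run]
A run is \emph{Conflict-frugal} if it never applies \rn{Induction}, and each \rn{Conflict} step chooses a lemma of least cost among those that the rule allows.
\end{definition}

\begin{theorem}[termination of Conflict-frugal runs]\label{thm:conflict}
Let $c$ be tame.
\begin{enumerate}
\item If some KT witness has finite cost, every Conflict-frugal run returns `True'.
\item Let the instance be negative. Assume that $\mu z.\,F(Z\wedge z)$ has finite cost for every $Z\in A\cup\{F\bot\}$ with $Z\le\alpha$. Then every Conflict-frugal run returns `False'.
\end{enumerate}
\end{theorem}
\begin{proof}
1) A KT witness $I$ is allowed in every \rn{Conflict} step: we have $F(X_{i-1}\wedge I)\le I$, and $C_i\not\le I$ by~\eqref{eq:obl}. So all lemmas have cost $\le c(I)$, and Lem.~\ref{lem:bounded} applies.

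2) Let $Z_1=F\bot$. For $j\ge2$, let $Z_j$ be the meet of the lemmas learned so far at level exactly $j$. Whenever $X_i$ exists and $i\ge2$, we have
\[
X_{i-1}=Z_{i-1}\wedge X_i\qquad\text{and}\qquad Z_{i-1}\le\alpha .
\]
The inequality holds because $X_{i-1}=Z_{i-1}$ when \rn{Unfold} created $X_i$.

Consider a \rn{Conflict} step at level $i$. Put $Gz=F(Z_{i-1}\wedge z)$ and $z^*=\mu G$. Since $GX_i=FX_{i-1}\le X_i$, we get $z^*\le X_i$, and hence $z^*=Gz^*\le FX_{i-1}$. Therefore $C_i\not\le z^*$. Moreover $F(X_{i-1}\wedge z^*)\le Gz^*=z^*$. So the rule allows $z^*$, an element that depends only on $Z_{i-1}$.

We show by induction on $i\ge2$ that finitely many lemmas are learned at level $i$, all of finite cost. By the induction hypothesis, or trivially if $i=2$, the element $Z_{i-1}$ takes finitely many values, all in $A\cup\{F\bot\}$. The corresponding elements $z^*$ have cost at most some $b\in\Nat$. Hence so do all lemmas at level $i$, and $Z_i$ stays in $A_b$. Without \rn{Induction}, $X_i$ does not change while $C_i$ is in the list, so $C_i\le X_i\le Z_i$. Each \rn{Conflict} at level $i$ thus strictly decreases $Z_i$, and $A_b$ is well-founded. This completes the induction.

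Since $n\le N+1$, the run has finitely many drops, and Lem.~\ref{lem:count} applies. \qed
\end{proof}

Compared with Thm.~\ref{thm:main}, the witness must now be a single lemma, and the language must express certain fixed points. We return to this in \S\ref{sec:limits}.

\section{Quantitative Theory of Frugal Runs by Scaling}\label{sec:scaling}

Let $L=[0,1]^S$ with $d=|S|$ finite, and let $F$ be monotone and nonexpansive in the supremum norm. For $b\in\Nat$ define
\[
V_b=\bigl(\{k/2^b\mid k\in\Nat\}\cup\{p/q\mid p,q\in\Nat,\ 1\le q^2\le 2^b\}\bigr)\cap[0,1].
\]
These finite sets increase with $b$. The dyadic points control rounding errors, and the other fractions make every rational number available.

\begin{definition}[precision cost]
The \emph{precision cost} of $x\in[0,1]^S$ is the least $b$ with $x\in V_b^S$, or $\infty$ if there is none. We write $\rho_b$ for rounding each coordinate up to $V_b$, and $F_b=\rho_b\circ F$.
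\end{definition}

This cost is tame, with $A_b=V_b^S$. The frames have no improvement of cost $\le b$ if and only if $X_j\le F_bX_{j-1}$ for all $j\ge2$. Frugality can thus be checked by rounding the values of $F$ at the frames. An improvement can always be taken to be a \emph{clause} $[s\le a]$, the vector with entry $a$ at $s$ and $1$ elsewhere.

The height of $A_B$ is exponential in $B$, so Lem.~\ref{lem:bounded} gives only an exponential bound. Frugal runs do much better. Before they work at precision $b$ they have exhausted precision $b-1$, and then little room is left for each frame to move.

\begin{definition}[rate]\label{def:rate}
We say that $F$ has \emph{rate} $K\ge1$, for an integer $K$, if for all $b,j\in\Nat$,
\[
\mu F\le F^{Kb}\bot+2^{-b}\qquad\text{and}\qquad F_b^{\,j}\bot\le\mu F+K2^{-b}.
\]
\end{definition}

\begin{theorem}[length of frugal runs]\label{thm:scaling}
Consider a finite prefix of a run that is frugal for the precision cost. Suppose that it ends with $n$ frames and that its effective lemmas have cost $\le B$.
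\begin{enumerate}
\item It has $O(d(B+1)n^2)$ steps.
\item If $F$ has rate $K$, then $n=O(dK(B+1))$. Hence the prefix has $O(d^3K^2(B+1)^3)$ steps.
\end{enumerate}
\end{theorem}
\begin{proof}
We use three facts.

(i) Distinct fractions with denominators $\le2^{b/2}$ differ by at least $2^{-b}$. An interval of length $w2^{-b}$, for $w\in\Nat$, thus contains at most $2w+2$ points of $V_b$. So the points of $V_b^S$ in a cube of side $w2^{-b}$ form a poset of height at most $d(2w+1)$.

(ii) We have $F_b^{\,j}\bot\le F^j\bot+j2^{-b}$, because $F$ is nonexpansive and $\rho_b$ adds at most $2^{-b}$.

(iii) Just before an effective lemma of cost $b\ge1$ is learned, there is no improvement of cost $\le b-1$. By induction on $j$, all frames then satisfy $X_j\le F_{b-1}^{\,j}\bot$.

1) Fix $j\ge2$ and $b\ge1$. Let $x_1,\dots,x_m$ be the lemmas of cost $b$ that cause a drop of $X_j$, in order. Put $W_0=F_{b-1}^{\,j}\bot$ and $W_t=W_{t-1}\wedge x_t$. Just before $x_t$ is learned, $X_j\le W_{t-1}$ by (iii), while $X_j\not\le x_t$. Hence $W_0>W_1>\dots>W_m$. All $W_t$ lie in $V_b^S$, and they lie above $F^j\bot$ by Prop.~\ref{prop:inv}. By (ii) they lie in a cube of side $2j\cdot2^{-b}$, so $m\le d(4j+1)$ by (i). For $b=0$ the same argument with $W_0=\top$ gives $m\le d$. Summing over $j<n$ and $b\le B$, there are at most $2d(B+1)n^2$ drops. Now apply Lem.~\ref{lem:count}.

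2) A step adds at most one frame, so it suffices to bound $n$ in a configuration where \rn{Valid} is not enabled. There the frames are strictly increasing. For $j\ge2$, let $b_j$ be the largest cost of an effective lemma learned at a level $\ge j$, or $0$ if there is none. Then $X_j\in V_{b_j}^S$. If $b_j=b\ge1$ and $j\ge KB$, then (iii) and Def.~\ref{def:rate} give
\[
\mu F-2^{-b}\le F^j\bot\le X_j\le F_{b-1}^{\,j}\bot\le\mu F+2K\cdot2^{-b}.
\]
By (i), at most $d(4K+3)+1$ indices $j\ge KB$ have $b_j=b$. At most $d+1$ indices have $b_j=0$. Therefore $n\le KB+2+(B+1)(d(4K+3)+1)$. \qed
\end{proof}

\section{Known and New Termination Results as Instances}\label{sec:instances}

The problems below are known to be decidable. What we show is that LT-PDR solves them along every frugal run.

\subsection{LT-PDR for MDPs and Stochastic Games}\label{sec:games}

A \emph{game} has a set $S$ of $d$ states, each of which is \emph{bad}, a \emph{sink}, a \emph{Max} state or a \emph{Min} state. Bad states and sinks are \emph{terminal}. Every other state has a finite nonempty set of distributions over $S$. We assume that all probabilities are multiples of $1/M$, for an integer $M\ge2$.

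\begin{definition}[threshold problem]
Let $F(x)(s)$ be $1$ if $s$ is bad and $0$ if $s$ is a sink. At a Max or Min state, let it be the maximum or minimum, respectively, of $\sum_{s'}P(s')x(s')$ over the distributions $P$ of $s$. The \emph{threshold problem} for $s_\iota\in S$ and $\lambda\in[0,1]$ is the instance $([0,1]^S,F,[s_\iota\le\lambda])$.
\end{definition}

Without Min states this is the problem for MDPs in~\cite{PrIC3,LTPDR,AdjointPDR}. A \emph{profile} selects one distribution at each non-terminal state. It yields a Markov chain, in which terminal states are absorbing. Let $T\ge1$ be the least integer that bounds the expected number of visits to transient states, over all profiles and all starting states. We always have $T\le dM^d$, since a recurrent state is reached within $d$ steps with probability at least $M^{-d}$. If a terminal state is entered with probability at least $\varepsilon$ in each step, then $T\le\lceil1/\varepsilon\rceil$.

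\begin{lemma}\label{lem:rate}
The operator $F$ of a game has rate $2T+1$. The entries of $\mu F$ are rational, with denominators at most $(2M)^d$. \qed
\end{lemma}

\begin{theorem}[MDPs and games]\label{thm:games}
For every game and every threshold, every run that is frugal for the precision cost terminates. With $v=(\mu F)(s_\iota)$, its number of steps is
\begin{enumerate}
\item $O(d^6T^2\log^3M)$ if $v\le\lambda$;
\item $O(d^3T^2\log^3(2T/\delta))$ if $\delta=\lambda-v>0$;
\item $O(dT^3(d\log M+\log q)^3\log M)$ if $v>\lambda$ and $\lambda$ is a fraction with denominator $q$.
\end{enumerate}
\end{theorem}
\begin{proof}
The operator $F$ is monotone and nonexpansive, and $\mu F$ and all $F^j\bot$ are rational. Termination follows from Thm.~\ref{thm:main}, which also bounds the costs $B$ in Thm.~\ref{thm:scaling}. Put $K=2T+1$.

1) The KT witness $\mu F$ has cost at most $\lceil2d\log(2M)\rceil$.

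2) Let $B=\lceil\log(K/\delta)\rceil$. The chain $F_B^{\,j}\bot$ stabilizes at some $y\in A_B$ with $Fy\le y\le\mu F+\delta$. This is a KT witness.

3) We have $v-\lambda\ge1/((2M)^dq)$. Def.~\ref{def:rate} then gives $N=O(T(d\log M+\log q))$. The entries of $F^j\bot$ are multiples of $M^{-j}$, so we can take $B=\lceil2N\log M\rceil$. Apply the first part of Thm.~\ref{thm:scaling} with $n\le N+1$. \qed
\end{proof}

A polynomial dependence on $T$ and on $\log q$ is unavoidable.

\begin{proposition}\label{prop:lower}
For all integers $T\ge2$ and $k\ge1$ there is a two-state Markov chain with parameter $T$ on which, for $\lambda=1-2^{-k}$, every run of LT-PDR has at least $(T-1)k\ln2$ steps.
\end{proposition}
\begin{proof}
Let $s_\iota$ move to a bad state with probability $1/T$ and stay otherwise. Then $(F^j\bot)(s_\iota)=1-(1-1/T)^{j-1}$ for $j\ge1$. The instance is negative, and $N-1>(T-1)k\ln2$ because $\ln\frac{T}{T-1}\le\frac1{T-1}$. When \rn{Model} applies we have $C_1\le F\bot$, so $F^{n-1}\bot\not\le\alpha$ by~\eqref{eq:obl}. Thus \rn{Unfold} was applied at least $N-1$ times. \qed
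\end{proof}

\subsection{LT-PDR for Reward Models and Recursive Markov Chains}

Let $L$ be $[0,1]^S$ or $[0,\infty]^S$ for a finite $S$, and code $\infty$ by $-1$. We call $F$ \emph{semialgebraic} if its graph is first-order definable in $(\mathbb R,+,\cdot,<,1)$, and \emph{semilinear} if it is definable in $(\mathbb R,+,<,1)$.

\begin{corollary}\label{cor:definable}
Let $F$ be semialgebraic, and let $c$ be a tame cost function whose language consists of the vectors with algebraic or infinite entries. Then, for every $\alpha$, all frugal runs and all Conflict-frugal runs terminate. If $F$ is semilinear, the same holds with rational in place of algebraic entries.
\end{corollary}
\begin{proof}
The language is closed under finite meets. For $Z$ in the language, the points $FZ$ and $\mu z.\,F(Z\wedge z)$ are definable; the latter is the least $z$ with $F(Z\wedge z)\le z$. By quantifier elimination a definable point is algebraic, respectively rational. So the language contains these points, and in particular all $F^j\bot$ and $\mu F$. Apply Thm.~\ref{thm:main} and~\ref{thm:conflict}. \qed
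\end{proof}

The semilinear case covers the games of \S\ref{sec:games}. It also covers the expected reward problem of~\cite[\S5.3]{LTPDR} for finite Markov reward models with rational probabilities, even when rewards accumulate to $\infty$. The semialgebraic case covers termination probabilities of recursive Markov chains, which are least fixed points of polynomial maps with nonnegative rational coefficients~\cite{EtessamiY09}.

\subsection{LT-PDR for Infinite-State Transition Systems}

\myparagraph{Well-Structured Transition Systems}
Let $S=\{s_0,s_1,\dots\}$ be well-quasi-ordered. Coverability is the instance in which $L$ is the lattice of downward closed sets and $FX={\downarrow}(\iota\cup\mathrm{Post}(X))$. Give the set $S\setminus{\uparrow}s$ the least index $k$ with ${\uparrow}s_k={\uparrow}s$ as its cost, and give other sets cost $\infty$. Every upward closed set has a finite basis, so $A=L$. By Thm.~\ref{thm:main}, every frugal run terminates. For their version of PDR, Kloos et al.~\cite{Kloos13} prove termination when the order is downward-finite, and exhibit divergence otherwise. Frugal runs need no such assumption.

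\myparagraph{Petri Net Reachability}
Let $L=\mathcal P(\Nat^k)$, $FX=\{m_0\}\cup\mathrm{Post}(X)$ and $\alpha=\Nat^k\setminus\{m_1\}$. Let the cost of a set be the length of its shortest Presburger definition. The iterates $F^j\bot$ are finite sets. Leroux~\cite{Leroux10} proved that, if $m_1$ is unreachable from $m_0$, then some Presburger inductive invariant contains $m_0$ but not $m_1$. By Thm.~\ref{thm:main}, every frugal run terminates. The PDR method for Petri nets in~\cite{Amat22} is a semi-decision procedure.

\section{Limits of Induction-Free Heuristics}\label{sec:limits}

We show that Thm.~\ref{thm:conflict} is false under the weaker hypotheses of Thm.~\ref{thm:main}, for each of the two answers. Call a \rn{Conflict} lemma $x$ \emph{plain} if $FX_{i-1}\le x$. For example, the MDP heuristic of~\cite{LTPDR} learns only plain lemmas.

\begin{proposition}[a trap]\label{prop:trap}
There is a Markov chain with nine states and value $1/3$ that has the following property for $\lambda=2/3$. After three \rn{Conflict} steps with clauses of precision cost $0$, LT-PDR can be in a configuration from which no continuation terminates, unless it applies \rn{Induction} or learns a lemma that is neither plain nor a clause.
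\end{proposition}
\begin{proof}
Let $s$ be initial, $t$ bad and $z$ a sink. Writing each state for its coordinate, $F$ is given by
\begin{gather*}
s\mapsto\tfrac{u+w+e}{3},\qquad u\mapsto\tfrac{u'+z}{2},\qquad u'\mapsto\tfrac{u+z}{2},\qquad w\mapsto\tfrac{w+w'}{2},\\
w'\mapsto t,\qquad e\mapsto e',\qquad e'\mapsto e,\qquad t\mapsto1,\qquad z\mapsto0 .
\end{gather*}
Then $\mu F$ is $1$ at $w,w',t$, is $1/3$ at $s$, and is $0$ elsewhere. The vector $F^2\bot$ vanishes outside $\{w',t\}$.

Apply \rn{Unfold}. Then apply three times \rn{Candidate} with $C_2=X_2$ followed by \rn{Conflict}, learning $[z\le0]$, $[w\le0]$ and $[s\le0]$ in this order. Now $X_2=Y$, where $Y$ is $0$ at $s,w,z$ and $1$ elsewhere. For $k\ge0$, the vector $F^kY$ has entries $2^{-k}$ at $u$, $1-2^{-k}$ at $w$, and $1$ at $e$. Hence $(F^{k+1}Y)(s)=2/3$, and $F^kY\le\alpha$ for all $k$. By~\eqref{eq:obl}, no obligation $C_2$ is ever created again.

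Consider a continuation without \rn{Induction} whose lemmas are plain or clauses. We claim that for all $j\ge2$ it preserves
\[
X_j(e)=X_j(e')=1,\qquad X_j(u)>0,\qquad X_j(u')>0 .
\]
Each lemma $x$ is learned at a level $i\ge3$. If $x$ is plain, then $x(e)\ge X_{i-1}(e')=1$ and $x(u)\ge X_{i-1}(u')/2>0$, and symmetrically for $e'$ and $u'$. If $x$ is a clause on one of these four states, it equals $1$ at the partner state. Then $F(X_{i-1}\wedge x)\le x$ gives the same inequality. Other clauses do not affect these states. This proves the claim.

If \rn{Valid} applied, some $X_j$ would be a KT witness. Then $X_j(w)=1$, so $j\ge2$, and $X_j(s)\ge(X_j(u)+2)/3>2/3$. This contradicts $X_j\le\alpha$. By soundness, \rn{Model} never applies either. \qed
\end{proof}

Restrict the precision cost to clauses, giving other vectors cost $\infty$. In this example $A$ contains a KT witness, and \rn{Conflict} always allows a rational clause. Yet there is an infinite Conflict-frugal run. So the first part of Thm.~\ref{thm:conflict} does need the witness to be a single lemma.

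\begin{proposition}\label{prop:zeno}
There is a negative instance on $[0,1]^2$ whose operator preserves rational vectors and which has an infinite Conflict-frugal run for the precision cost.
\end{proposition}
\begin{proof}
Let $F(x_1,x_2)=\bigl((1+x_1^2)/4,\ \min(1,x_2+1/4)\bigr)$ and $\alpha=(1,1/2)$. Then $N=3$. Apply \rn{Unfold}, \rn{Candidate} with $(0,1)$, \rn{Conflict} with the lemma $(1,1/2)$, and \rn{Unfold}. That lemma has cost $1$, and no lemma of cost $0$ is allowed.

From now on always choose $C_3=X_3$ in \rn{Candidate}, which is possible since $X_3\ge F^3\bot$. The frames $X_2$ and $X_3$ have the same first coordinate $p$, and it is rational. We have $p\ge(1+p^2)/4$, and equality would force $p=2-\sqrt3$. So $C_3\not\le FX_2$ and \rn{Conflict} applies. It allows the rational lemma $FX_2$, so a cheapest lemma is rational too. This repeats forever, since \rn{Valid} is excluded by soundness. \qed
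\end{proof}

\section{Conclusions and Future Work}

We have shown that learning cheap lemmas first makes LT-PDR terminate whenever its lemma language permits, and that for MDPs and games it does so in a number of steps polynomial in the input size and in $T$. Constraining \rn{Conflict} alone suffices for rich languages, but not for clauses.

Some limitations remain. The parameter $T$ can be exponential in the input size, and our bounds do not improve on value iteration. We have not optimized their exponents, and the lower bound of Prop.~\ref{prop:lower} concerns negative instances only. Frugality may also force lemmas about states that are irrelevant to $\alpha$, and we have not measured this overhead experimentally. It would be useful to know whether a polynomial bound survives when only improvements relevant to the current obligation are counted, and whether one holds for Conflict-frugal runs.

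\begin{thebibliography}{99}
\bibitem{Amat22} Amat, N., Dal Zilio, S., Hujsa, T.: Property directed reachability for generalized Petri nets. In: TACAS (2022)
\bibitem{PrIC3} Batz, K., Junges, S., Kaminski, B.L., Katoen, J.P., Matheja, C., Schr\"oer, P.: PrIC3: Property directed reachability for MDPs. In: CAV (2020)
\bibitem{Bauer17} Bauer, M.S., Mathur, U., Chadha, R., Sistla, A.P., Viswanathan, M.: Exact quantitative probabilistic model checking through rational search. In: FMCAD (2017)
\bibitem{BertsekasT91} Bertsekas, D.P., Tsitsiklis, J.N.: An analysis of stochastic shortest path problems. Math. Oper. Res. \textbf{16}(3) (1991)
\bibitem{Bradley11} Bradley, A.R.: SAT-based model checking without unrolling. In: VMCAI (2011)
\bibitem{ChatterjeeH08} Chatterjee, K., Henzinger, T.A.: Value iteration. In: 25 Years of Model Checking. Springer (2008)
\bibitem{Cimatti14} Cimatti, A., Griggio, A., Mover, S., Tonetta, S.: IC3 modulo theories via implicit predicate abstraction. In: TACAS (2014)
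\bibitem{Condon92} Condon, A.: The complexity of stochastic games. Inf. Comput. \textbf{96}(2) (1992)
\bibitem{EenMB11} E\'en, N., Mishchenko, A., Brayton, R.: Efficient implementation of property directed reachability. In: FMCAD (2011)
\bibitem{EtessamiY09} Etessami, K., Yannakakis, M.: Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. J. ACM \textbf{56}(1) (2009)
\bibitem{Feldman22} Feldman, Y.M.Y., Sagiv, M., Shoham, S., Wilcox, J.R.: Property-directed reachability as abstract interpretation in the monotone theory. Proc. ACM Program. Lang. \textbf{6}(POPL) (2022)
\bibitem{Gabow85} Gabow, H.N.: Scaling algorithms for network problems. J. Comput. Syst. Sci. \textbf{31}(2) (1985)
\bibitem{JhalaM06} Jhala, R., McMillan, K.L.: A practical and complete approach to predicate refinement. In: TACAS (2006)
\bibitem{Kloos13} Kloos, J., Majumdar, R., Niksic, F., Piskac, R.: Incremental, inductive coverability. In: CAV (2013)
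\bibitem{Koenig22} Koenig, J.R., Padon, O., Shoham, S., Aiken, A.: Inferring invariants with quantifier alternations: Taming the search space explosion. In: TACAS (2022)
\bibitem{AdjointPDR} Kori, M., Ascari, F., Bonchi, F., Bruni, R., Gori, R., Hasuo, I.: Exploiting adjoints in property directed reachability analysis. In: CAV (2023). arXiv:2307.02817
\bibitem{LTPDR} Kori, M., Urabe, N., Katsumata, S., Suenaga, K., Hasuo, I.: The lattice-theoretic essence of property directed reachability analysis. In: CAV (2022). arXiv:2203.14261
\bibitem{Leroux10} Leroux, J.: The general vector addition system reachability problem by Presburger inductive invariants. Log. Methods Comput. Sci. \textbf{6}(3) (2010)
\bibitem{LiggettL69} Liggett, T.M., Lippman, S.A.: Stochastic games with perfect information and time average payoff. SIAM Rev. \textbf{11}(4) (1969)
\bibitem{LodingMN16} L\"oding, C., Madhusudan, P., Neider, D.: Abstract learning frameworks for synthesis. In: TACAS (2016)
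\bibitem{TerauchiU15} Terauchi, T., Unno, H.: Relaxed stratification: A new approach to practical complete predicate refinement. In: ESOP (2015)
\end{thebibliography}

\appendix

\section{Further Discussion of Related Work}\label{app:related}

Besides the general termination result, the paper~\cite{LTPDR} describes an MDP heuristic that is stated to terminate on negative instances and to converge in $\omega$ steps on positive ones. The proof of Lem.~\ref{lem:dich} follows the limit argument given there. For AdjointPDR, \cite[Thm.~12]{AdjointPDR} proves termination on negative instances when the heuristic offers finitely many obligations at each index, whatever the lemmas. Our hypotheses are of the opposite kind: the lemmas are constrained and the obligations are free. In PrIC3~\cite{PrIC3} the core loop always stops but may be inconclusive, and completeness is obtained by an outer algorithm built on top of it. Our results concern a single run whose frames are never reset.

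Stratified languages give relative completeness for predicate refinement~\cite{JhalaM06,TerauchiU15}. The first part of Thm.~\ref{thm:main} transfers this principle to LT-PDR, and the first part of Thm.~\ref{thm:conflict} transfers the convergence argument for Occam learners~\cite{LodingMN16}. Within PDR, Cimatti et al.~\cite{Cimatti14} work with a finite set of predicates that is refined on demand, and Koenig et al.~\cite{Koenig22} prefer simple lemmas as a heuristic. Feldman et al.~\cite{Feldman22} view frames that contain all admissible lemmas as abstract iterates, much like our $F_b^{\,j}\bot$.

The counting in Thm.~\ref{thm:scaling} is in the spirit of scaling algorithms for networks~\cite{Gabow85}. Recovering exact values from approximations by fractions with small denominators is used in~\cite{Bauer17}. The geometric convergence of value iteration, which is the first half of Lem.~\ref{lem:rate}, is well known~\cite{ChatterjeeH08}; we include a proof to obtain the constant.

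\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Lem.~\ref{lem:count}}
\begin{proof}
There are $n-2$ \rn{Unfold} steps and at most one final step. Each \rn{Induction} step causes a drop, so there are at most $\Delta$ of them.

An obligation $C_j$ satisfies $C_j\le X_j$ when it is created. We claim that $C_j\not\le X_j$ just after its removal. If \rn{Conflict} removes it with the lemma $x$, then $X_j\le x$ and $C_j\not\le x$. If \rn{Unfold} removes it when there are $n'$ frames, then $F^{n'-1-j}X_j\le X_{n'-1}\le\alpha$, and \eqref{eq:obl} applies. So $X_j$ drops after the creation of $C_j$ and no later than its removal.

These time intervals are disjoint for distinct obligations with the same index. Hence at most $\Delta$ obligations are removed, and at most $n-1$ remain. There are thus at most $\Delta$ \rn{Conflict} steps, and at most $\Delta+n-1$ \rn{Candidate} and \rn{Decide} steps together. The total is at most $3\Delta+2n$. \qed
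\end{proof}

\subsection{Proof of Lem.~\ref{lem:bounded}}
\begin{proof}
All frames $X_j$ with $j\ge2$ lie in $A_B$, which is well-founded, so each drops finitely often. If the run were infinite, Lem.~\ref{lem:dich} would give an escape chain with $Y_j\in A_B$ for $j\ge2$. The instance would then be positive, and this chain would contradict tameness.

Let $A_B$ have height $h$. As long as \rn{Valid} is not enabled we have $X_2<\dots<X_{n-1}$, so $n\le h+4$ throughout. Each frame drops at most $h$ times, and Lem.~\ref{lem:count} gives $O(h^2)$ steps.

For the lower bound let $h\ge3$, $L=\{0,\dots,h\}$, $Fx=\min(x+1,h-1)$, $\alpha=h-1$ and $c=0$. For $j=2,\dots,h-1$, apply \rn{Unfold} and then lower $X_j$ from $h$ to $j$ in unit steps by \rn{Induction}. The frames remain strictly increasing, and there are $(h-1)(h-2)/2$ such steps. \qed
\end{proof}

\subsection{Proof of Lem.~\ref{lem:rate}}
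\begin{proof}
We use two standard facts. First, $\mu F$ is the value of the game in which Max tries to reach a bad state, and both players have optimal pure memoryless strategies $\sigma$ and $\tau$~\cite{LiggettL69,Condon92}. Writing $F^\sigma$ and $F^\tau$ for the operators of the games in which one player is restricted to that strategy, we have $F^\sigma\le F\le F^\tau$ and $\mu F^\sigma=\mu F=\mu F^\tau$. Second, if every pure memoryless strategy in a finite MDP leaves a set $U$ almost surely, then the maximal expected time to leave $U$, over all strategies, is attained by one of them~\cite{BertsekasT91}.

\myparagraph{First Inequality of Def.~\ref{def:rate}}
Let $U$ be the set of non-terminal states where $\mu F$ is positive. Under any profile that extends $\sigma$, every $s\in U$ is transient. Otherwise its recurrent class would contain no bad state, contradicting the optimality of $\sigma$. So against $\sigma$, every strategy of Min leaves $U$ in expected time at most $T$. By Markov's inequality, it stays in $U$ for $2T$ steps with probability at most $1/2$.

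Put $e_j=\mu F-(F^\sigma)^j\bot\ge0$. For $j\ge1$ this vector vanishes outside $U$. For $s\in U$ we have $e_{j+1}(s)\le\max_P\sum_{s'}P(s')e_j(s')$, where $P$ ranges over the distributions available at $s$ once $\sigma$ is fixed. Unfolding this $2T$ times gives $\|e_{j+2T}\|\le\|e_j\|/2$ for $j\ge1$. Hence $\|e_{1+2Tb}\|\le2^{-b}$. As $F^\sigma\le F$, we obtain $\mu F\le F^{(2T+1)b}\bot+2^{-b}$ for $b\ge1$. The case $b=0$ is trivial.

\myparagraph{Denominators}
On $U$, the vector $\mu F$ is the unique solution of the linear system for the profile $(\sigma,\tau)$, because $U$ is transient. After multiplication by $M$ the system is integral, and each row of its matrix has $\ell_1$-norm at most $2M$. By the Cramer rule and Hadamard's inequality, the denominators are at most $(2M)^d$.

\myparagraph{Second Inequality of Def.~\ref{def:rate}}
The chain $y_j=(\rho_b\circ F^\tau)^j\bot$ increases in the finite set $V_b^S$, so it stabilizes at some $y$. Since $F_b^{\,j}\bot\le y$, it suffices to show $y\le\mu F+T2^{-b}$.

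Let $U'$ be the set of non-terminal states where $y$ is positive. For $s\in U'$, let $t(s)\ge1$ be the first index with $y_{t(s)}(s)=y(s)$. Let $P_s$ be a distribution that attains the value $F^\tau(y_{t(s)-1})(s)$, namely the one chosen by $\tau$ if $s$ is a Min state. Complete these choices to a profile that extends $\tau$.

We claim that all states in $U'$ are transient under this profile. Suppose a recurrent class $R$ meets $U'$. It contains no terminal state. If $y$ vanishes at a non-terminal state, then it vanishes at all successors of that state, because $F^\tau y\le y$. Hence $R\subseteq U'$. Let $m=\max_{s\in R}y(s)>0$, and let $m'$ be the predecessor of $m$ in $V_b$. Choose $s\in R$ with $y(s)=m$ and $t(s)$ minimal. Then $y_{t(s)-1}\le m'$ on $R$. As $P_s$ is supported in $R$, we get $y_{t(s)}(s)\le m'$, a contradiction.

For $s\in U'$ we have $y(s)\le\sum_{s'}P_s(s')y(s')+2^{-b}$. Outside $U'$, the vector $y$ is $1$ at bad states and $0$ elsewhere. Unfold the inequality until the chain leaves $U'$, which takes expected time at most $T$. This bounds $y(s)$ by $T2^{-b}$ plus the probability of reaching a bad state from $s$ under the profile. That probability is at most $(\mu F)(s)$, since $\tau$ is optimal. \qed
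\end{proof}

\end{document}
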